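\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\theoremstyle{remark}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}{\bf Corollary}[section]
\newtheorem{prop}{\bf Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Gap sequences of line bundles and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Hurwitz realization problem for line bundles on Gorenstein
curves asymptotically, for almost all gap sequences: a typical sequence
spread over $n$ consecutive integers first occurs in genus $(3/2+o(1))n$.
The lower bound applies in particular to smooth curves.
\end{abstract}

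\maketitle

Let $L$ be a line bundle on a curve $C$ of genus $g$, and let $p$ be a
nonsingular point of $C$.\footnote{Curves are integral and projective over an
algebraically closed field $K$ of arbitrary characteristic. The genus is the
arithmetic genus.} The degree of a nonzero section of $L$ over
$C\setminus p$ is the least integer $d$ for which it extends to a global
section of $L(dp)$. We write $S(L)$ for the set of all these degrees; the
remaining integers are the gaps of $L$ at $p$.

The set $S(L)$ is bounded below and contains all large integers, and twisting
$L$ by a multiple of $p$ translates it. So we may assume that it has the form
\[
\widehat A=A\cup\{n,n+1,n+2,\dots\},\qquad A\subset\{0,1,\dots,n-1\}.
\]
We then say that $A$ occurs on $C$. Throughout the paper $b=n-\#A$. For large
$N$ we have $h^0(L(Np))=N+1-b$, and the Riemann--Roch theorem gives
$\deg L=g-b$.

The set $S(\mc O_C)$ is the Weierstrass semigroup at $p$. Hurwitz \cite{Hur}
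asked which semigroups arise from smooth curves. The same question for
Gorenstein curves was studied by St\"ohr \cite{St} and by Oliveira and St\"ohr
\cite{OS}. For arbitrary $L$, the set $S(L)$ labels the Schubert cell of the
Sato Grassmannian that contains the Krichever point of $(C,p,L)$; see
\cite{SW}. The Hurwitz problem for line bundles therefore asks which cells
are met by Jacobians of a given genus. It follows from the existence theorem
of Eisenbud and Harris \cite{EH} (extended by Pflueger \cite{Pf}) that every
$A$ occurs on a smooth curve of genus $O(n^2)$, so the question is how large
the genus has to be. We denote by
\[
\gamma(A)\leq\gamma_{\Gor}(A)\leq\gamma_{\sm}(A)
\]
the least genus of a curve, of a Gorenstein curve and of a smooth curve on
which $A$ occurs.\footnote{It matters that $L$ is invertible. For torsion-free
sheaves of rank one, genus $n-1$ is always enough, because $\widehat A$ is a
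module over the semigroup $\{0,n,n+1,\dots\}$.}

The classical obstruction is due to Buchweitz \cite{Bu}. It compares the
number of degrees of products of sections with the Riemann--Roch theorem.
Applied to $L^2$, it says that $g\geq 2b-h$, where $h$ is the number of
non-negative integers outside $\widehat A+\widehat A$. For a typical set $A$
this gives $g\geq n-o(n)$. Kaplan and Ye \cite{KY} showed that Buchweitz's
criterion excludes only a vanishing proportion of the semigroups of genus $g$.
The obstructions of St\"ohr and Torres \cite{To} come from coverings, and they
concern sequences with a long periodic part.

We will prove that
\[
\gamma(A)=\Bigl(\frac32+o(1)\Bigr)n,\qquad
\gamma_{\Gor}(A)=\Bigl(\frac32+o(1)\Bigr)n
\]
for almost all subsets $A$ of $\{0,\dots,n-1\}$. The only property of $A$ that
we use is normality in the sense of Borel, so the result also covers explicit
sets, such as the quadratic residues modulo a prime $n$. For normal sets of
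any density $\alpha$ we obtain $\gamma(A)=(2-\alpha+o(1))n$. As an
application, we give a restriction on Weierstrass semigroups that is sharp for
Gorenstein curves. Two cases are not settled here: for $\gamma_{\sm}$ we prove
only the lower bound, and for $\alpha\neq1/2$ our two bounds on
$\gamma_{\Gor}$ differ.

The lower bound comes from comparing a Koszul complex on $C$ with its monomial
limit. We use exterior powers of kernel bundles, as in the work of Green and
Lazarsfeld on syzygies (see \cite{La}). In the limit one sees a simplex from
which the gaps have deleted some faces. For faces of fixed dimension, the
homology of such random complexes was computed by Linial and Peled \cite{LP}.
We need faces of dimension proportional to the number of vertices, and we
treat them by an argument from coding theory \cite{KKM}, \cite{KCP}.

\section{Koszul complex}

Let $e_1,\dots,e_k$ be the standard basis of $K^k$. The space $\Lambda^jK^k$
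has the basis $e_I$, where $I$ runs over the $j$-element subsets of
$\{1,\dots,k\}$. Let $\partial$ be the antiderivation of the exterior algebra
with $\partial e_i=1$ for all $i$, and let $Z_j\subset\Lambda^jK^k$ be its
kernel in degree $j$. Then $\dim Z_j=\binom{k-1}{j}$. For a family $E$ of
$j$-element subsets, we denote by $r_j(E)$ the rank of the projection
\[
Z_j\to K^E,\qquad \sum c_Ie_I\mapsto(c_I)_{I\in E}.
\]

Now choose $a_1,\dots,a_k\in\widehat A$. Put $a_I=\sum_{i\in I}a_i$ and
$s=a_1+\dots+a_k$. For an integer $d$, put
\[
E_j(d)=\{I\subset\{1,\dots,k\}:\ \#I=j,\ d-a_I\notin\widehat A\}.
\]

\begin{thm}\label{koszul}
If $A$ occurs on a curve of genus $g$, then for $1\leq j\leq k$
\begin{equation}\label{main}
\sum_{d=s}^{s+n-1}\Bigl(r_j(E_j(d))+r_{j-1}(E_{j-1}(d))\Bigr)
\leq\binom kj b+\binom{k-1}{j-1}(g-b+a_1).
\end{equation}
\end{thm}

\begin{proof}
Let $S(L)=\widehat A$, and choose sections $x_1,\dots,x_k$ of $L$ over
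$C\setminus p$ of degrees $a_1,\dots,a_k$. Choose $a_0\geq n$ so large that
$L(a_0p)$ is globally generated. Let $x_0$ be a section of $L(a_0p)$ that
vanishes neither at $p$ nor at any of the finitely many zeros of $x_1$. Fix a
local parameter $z$ and a trivialization of $L$ at $p$, and rescale so that
$x_i=z^{-a_i}(1+O(z))$ for $0\leq i\leq k$. In this proof $I$ ranges over
$j$-element subsets of $\{0,\dots,k\}$, and $\widetilde Z$ is the kernel of
$\partial$ on $\Lambda^jK^{k+1}$, where $K^{k+1}$ has the basis
$e_0,\dots,e_k$.

The map
\[
(x_0,\dots,x_k):\ \bigoplus_{i=0}^k\mc O_C(-a_ip)\longrightarrow L
\]
is surjective at every point of $C$. Since $L$ is invertible, its kernel $M$
is a vector bundle. It has rank $k$ and degree $-(a_0+s+g-b)$. Fix
$N\geq a_0+s+n$ and set $W=H^0(C,\Lambda^jM\otimes L(Np))$. By the
Riemann--Roch theorem,
\begin{equation}\label{lowerW}
\dim W\geq\binom kj(N+1-b)-\binom{k-1}{j-1}(a_0+s+g-b).
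\end{equation}

We bound $\dim W$ from above by passing to leading terms. An element of $W$ is
a family of sections $v_I\in H^0(L((N-a_I)p))$ satisfying the Koszul equations
\[
\sum_{i\notin J}\pm\,x_iv_{J\cup\{i\}}=0\qquad(\#J=j-1).
\]
For $d\leq N$, let $W_d\subset W$ be defined by the conditions
$v_I\in H^0(L((d-a_I)p))$ for all $I$. Then $W_{-1}=0$ and $W_N=W$. Given an
element of $W_d$, let $c_I$ be the coefficient of $z^{-(d-a_I)}$ in $v_I$, and
let $c=\sum c_Ie_I$. Taking the coefficient of $z^{-(d-a_J)}$ in the Koszul
equations, we get $\partial c=0$. If $c_I\neq0$, then $v_I$ has degree
$d-a_I$, so $d-a_I\in\widehat A$. Hence $W_d/W_{d-1}$ embeds into the first of
the two spaces
\begin{align*}
X_d&=\{c\in\widetilde Z:\ c_I=0\text{ whenever }d-a_I\notin\widehat A\},\\
Y_d&=\{c\in\widetilde Z:\ c_I=0\text{ whenever }d-a_I<0\}.
\end{align*}
Clearly $X_d\subset Y_d$, and we have
\begin{equation}\label{upperW}
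\dim W\leq\sum_{d=0}^N\dim Y_d-\sum_{d=0}^N\dim(Y_d/X_d).
\end{equation}

Every $c\in\widetilde Z$ equals $\partial(e_1\wedge c)$, so it is determined
by the coordinates $c_I$ with $1\notin I$. Thus $\dim Y_d$ is at most the
number of sets $I$ with $1\notin I$ and $a_I\leq d$. It follows that
\begin{equation}\label{sumY}
\sum_{d=0}^N\dim Y_d\leq\sum_{I\not\ni1}(N+1-a_I)
=\binom kj(N+1)-\binom{k-1}{j-1}(a_0+s-a_1).
\end{equation}

Let $s\leq d<s+n$. Then $Z_j\subset Y_d$, and the coordinates indexed by
$E_j(d)$ vanish on $X_d$. Therefore
\[
\dim(Y_d/X_d)\geq r_j(E_j(d)).
\]
For the same $d$ we have $Y_{a_0+d}=\widetilde Z$, and the coordinates indexed
by $\{0\}\cup J$ with $J\in E_{j-1}(d)$ vanish on $X_{a_0+d}$. If
$c'\in Z_{j-1}$, then $(e_0-e_1)\wedge c'$ lies in $\widetilde Z$, and its
coordinate at $\{0\}\cup J$ is $c'_J$. Therefore
\[
\dim(Y_{a_0+d}/X_{a_0+d})\geq r_{j-1}(E_{j-1}(d)).
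\]
The two ranges of indices, $d$ and $a_0+d$, are disjoint because $a_0\geq n$.
So the last sum in (\ref{upperW}) is at least the left side of (\ref{main}).
Combining this with (\ref{lowerW}) and (\ref{sumY}), we obtain (\ref{main}).
\end{proof}

To use this inequality, we need to know when $r_j(E)$ is close to $\#E$. A
necessary condition is that $\#E$ should not be much larger than
$\dim Z_j=\frac{k-j}{k}\binom kj$. For random $E$ this condition turns out to
be sufficient. In the language of coding theory, the codes $Z_j$ achieve the
capacity of the erasure channel. Our proof follows the one given for
Reed--Muller codes by Kudekar, Kumar, Mondelli, Pfister,
\c{S}a\c{s}o\u{g}lu and Urbanke \cite{KKM}, with double transitivity replaced
by a condition on orbits as in \cite{KCP}.

We need the following theorem of Talagrand (\cite{Ta}, Corollary 1.2). Let $E$
be a random subset of a finite set that contains each element independently
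with probability $x\in(0,1)$. Let $h(x)$ be the probability of an increasing
event. An element is called pivotal if changing its membership in $E$ changes
whether the event holds. If every element is pivotal with probability at most
$\delta<1$, then
\begin{equation}\label{talagrand}
h'(x)\geq c_0\log(1/\delta)\,h(x)(1-h(x)),
\end{equation}
where $c_0>0$ is an absolute constant.

\begin{lem}\label{erasure}
Let $0<\beta<\rho<1$ with $\rho\neq1/2$, and let $j$ depend on $k$ so that
$(k-j)/k\to\rho$. Let $E$ contain each $j$-element subset of $\{1,\dots,k\}$
independently with probability $\beta$. Then the expectation of $r_j(E)$ is
$(\beta-o(1))\binom kj$ as $k\to\infty$.
\end{lem}

\begin{proof}
We replace $\beta$ by a variable $x$. Let $\ell_I$ be the linear form
$c\mapsto c_I$ on $Z_j$, so that $r_j(E)$ is the dimension of the span of the
$\ell_I$ with $I\in E$. Fix $I_0$, and let $h(x)$ be the probability that
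$\ell_{I_0}$ lies in the span of the $\ell_I$ with $I\in E\setminus\{I_0\}$.
This is an increasing event. The symmetric group on $k$ letters preserves
$Z_j$ and permutes the $\ell_I$ transitively up to sign, so $h$ does not
depend on $I_0$.

The expectation of $r_j(E)$ is an affine function of the probability with
which any one set $I$ is included. The slope is the probability that adding
$I$ raises the rank. Hence
\begin{equation}\label{area}
\mb E\,r_j(E)=\binom kj\int_0^x(1-h(y))\,dy,\qquad
\int_0^1(1-h(y))\,dy=\frac{k-j}{k},
\end{equation}
where the second formula is the case $x=1$ of the first. Since $h$ is
non-decreasing, it suffices to prove that $h(\beta)\to0$.

For $I\neq I_0$, let $\pi_I(x)$ be the probability that $I$ is pivotal for our
event. The random variables $(1_{I\in E}-x)/\sqrt{x(1-x)}$ are orthonormal.
Their inner products with the indicator of the event are
$\sqrt{x(1-x)}\,\pi_I(x)$, so Bessel's inequality gives
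\[
\sum_{I\neq I_0}\pi_I(x)^2\leq\frac1{x(1-x)}.
\]
The number $\pi_I(x)$ is constant on the orbits of the stabilizer of $I_0$.
The orbit of $I$ has $\binom ji\binom{k-j}{i}$ elements, where
$i=\#(I\setminus I_0)$ satisfies $1\leq i\leq\min(j,k-j)$. For large $k$ we
have $j\neq k-j$, so every orbit has at least $\max(j,k-j)\geq k/2$ elements.
Fix $\beta'$ with $\beta<\beta'<\rho$. It follows that there are numbers
$\delta_k\to0$ such that $\pi_I(x)\leq\delta_k$ for all $I\neq I_0$ and all
$x\in[\beta,\beta']$.

Suppose that $h(\beta)\geq\varepsilon>0$ for infinitely many $k$. For large
$k$ of this kind, (\ref{talagrand}) gives
$h'\geq c_0\varepsilon\log(1/\delta_k)(1-h)$ on $[\beta,\beta']$. Therefore
\[
1-h(\beta')\leq\delta_k^{\,c_0\varepsilon(\beta'-\beta)}\to0.
\]
By (\ref{area}) we have $(k-j)/k\leq\beta'+1-h(\beta')$. In the limit
$\rho\leq\beta'$, a contradiction.
\end{proof}

\section{Minimal genus}

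From now on $n$ tends to infinity through some set of integers, and
$A\subset\{0,\dots,n-1\}$ depends on $n$. The windows of length $\ell$ of $A$
are the sets $(A-d)\cap\{0,\dots,\ell-1\}$, where $0\leq d\leq n-\ell$. Let
$0<\alpha<1$ and $\beta=1-\alpha$. We say that $A$ is normal of density
$\alpha$ if, for every $\ell$ and every $P\subset\{0,\dots,\ell-1\}$, the
proportion of windows equal to $P$ tends to $\alpha^{\#P}\beta^{\ell-\#P}$.

A normal set has the following two properties.

(i) For every fixed $k$ there is an integer $u=o(n)$ such that $u+2^i\in A$
for $1\leq i\leq k$.

(ii) We have $\#(A\cap[0,d))=\alpha d+o(n)$ uniformly for $0\leq d\leq n$. In
particular $b=\beta n+o(n)$.

To see this, fix $\varepsilon>0$. Call a subset $P$ of $\{0,\dots,\ell-1\}$
good if it contains a translate of $\{2,4,\dots,2^k\}$ and satisfies
$|\#P-\alpha\ell|<\varepsilon\ell$. If $\ell$ is large, a random subset of
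density $\alpha$ is good with probability greater than $1-\varepsilon$. So for
large $n$ at most $\varepsilon n$ windows of $A$ are not good. The first good
window then starts at some $d\leq\varepsilon n$, which gives (i). The windows
that lie inside $[0,d)$ cover all but at most $2\ell$ points of this interval
exactly $\ell$ times. Adding up their sizes, we see that the error in (ii) is
at most $2\varepsilon n+O(\ell)$.

\begin{thm}\label{integral}
If $A$ is normal of density $\alpha$, then $\gamma(A)=(2-\alpha+o(1))n$.
\end{thm}

\begin{proof}
For the upper bound, note that $H=\{0\}\cup(n+\widehat A)$ is a numerical
semigroup with $n-1+b$ gaps. It is the Weierstrass semigroup of the point at
infinity $p$ on the monomial curve $\Spec K[t^h:h\in H]\cup\{p\}$, whose genus
is $n-1+b$ (see for example \cite{LS}). Let $q$ be the point $t=1$, and let
$L=\mc O(np-q)$. The functions $t^h-1$ with $h\in H\setminus\{0\}$ form a
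basis of the sections of $L$ away from $p$. Hence $S(L)=\widehat A$, and
$\gamma(A)\leq n-1+b=(1+\beta+o(1))n$.

For the lower bound, let $g=\gamma(A)$. Fix $\rho\in(\beta,1)$ with
$\rho\neq1/2$, fix a large $k$, and put $j=\lfloor(1-\rho)k\rfloor$. We apply
Theorem \ref{koszul} to the numbers $a_i=u+2^i$ given by (i). Then $a_1$ and
$s$ are $o(n)$.

As $I$ runs over the $j$-element subsets, the numbers
\[
d-a_I=d-ju-\sum_{i\in I}2^i
\]
are distinct. They occupy fixed positions in an interval of length $2^{k+1}$
that moves with $d$. When $d$ runs from $s$ to $s+n-1$, this interval runs
over the windows of $A$, up to $o(n)$ exceptions. By normality, the
distribution of $E_j(d)$ converges to that of the random family in Lemma
\ref{erasure}. The same holds for $E_{j-1}(d)$. So (\ref{main}) gives
\[
(\beta-\varepsilon_k)\left(\binom kj+\binom k{j-1}\right)n
\leq\binom kj\beta n+\binom{k-1}{j-1}(g-b)+o(n),
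\]
where $\varepsilon_k$ does not depend on $n$ and tends to $0$ as
$k\to\infty$. Dividing by $\binom{k-1}{j-1}n$, we get
\[
\liminf_{n\to\infty}\frac{g-b}{n}\geq
(\beta-\varepsilon_k)\frac{k}{k-j+1}-\varepsilon_k\frac kj.
\]
The right side tends to $\beta/\rho$ as $k\to\infty$. Letting $\rho$ decrease
to $\beta$, we obtain $g\geq b+n-o(n)$.
\end{proof}

On a Gorenstein curve the dualizing sheaf $\omega$ is invertible, and this
gives a second inequality. By the Riemann--Roch theorem and duality,
$d\in S(L)$ if and only if $1-d\notin S(\omega\otimes L^{-1})$. So if
$S(L)=\widehat A$, the line bundle $\omega\otimes L^{-1}((2-n)p)$ realizes the
set
\[
A^*=\{n-1-d:\ 0\leq d<n,\ d\notin A\}.
\]
If $A$ is normal of density $\alpha$, then $A^*$ is normal of density $\beta$.
Applying Theorem \ref{integral} to both sets, we obtain
\begin{equation}\label{gorlower}
\gamma_{\Gor}(A)\geq(1+\max(\alpha,\beta)-o(1))\,n.
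\end{equation}

The monomial curve used above is in general not Gorenstein, so for the upper
bound we need another construction. The rings below are similar to Mumford's
examples in \cite{Mu}. The isotropy condition that makes them Gorenstein is
the one that defines self-associated sets of points \cite{EP}.

Let $A\subset\{0,\dots,n-1\}$ be arbitrary, with $n\geq1$. Put
\[
w=\max_{0\leq d\leq n}\bigl(2\,\#(A\cap[0,d))-d\bigr),\qquad r=b+w,\qquad e=2r.
\]
Taking $d=0$ and $d=n$, we see that $w\geq0$ and $e\geq w+n$. The set
$B=(w+\widehat A)\cap[0,e)$ omits exactly $r$ integers $d_1<\dots<d_r$ of
$[0,e)$, and so it has $r$ elements $c_1<\dots<c_r$. By the choice of $w$, it
contains at most half of every initial segment of $[0,e)$. This means that
$d_i<c_i$ for all $i$.

Define monic polynomials by $P_0=1$, $P_1=t$ and $P_{i+1}=tP_i-P_{i-1}$. They
satisfy
\[
P_iP_j=P_{i+j}+P_{i+j-2}+\dots+P_{|i-j|}.
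\]
Let $\varphi_0(y)$ be the coefficient of $P_0$ in the expansion of $y\in K[t]$
in this basis. Then $\varphi_0(P_iP_j)=\delta_{ij}$. Put $f=P_e$, and let
$\varphi(y)$ be the value of $\varphi_0$ on the remainder of $y$ modulo $f$.
Since $\varphi_0(fy)=0$ for $\deg y<e$, the two functionals agree in degrees
less than $2e$. Thus
\begin{equation}\label{orth}
\varphi(fK[t])=0,\qquad\varphi(P_iP_j)=\delta_{ij}\quad(0\leq i,j<e).
\end{equation}
Choose $\iota\in K$ with $\iota^2=-1$, and let $V$ be the span of the
polynomials $P_{c_i}+\iota P_{d_i}$, $1\leq i\leq r$. The degrees of the
nonzero elements of $V$ form the set $B$. By (\ref{orth}), we have
$\varphi(vv')=0$ for all $v,v'\in V$. It follows that the product of two
elements of $fV+f^2K[t]$ lies in $f^2\ker\varphi$. Hence
\[
R=K\oplus fV\oplus f^2\ker\varphi
\]
is a subalgebra of $K[t]$ containing $f^3K[t]$. Since $\varphi(1)=1$, the
degrees of the nonzero elements of $\ker\varphi$ are the positive integers.
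Let $C$ be the curve obtained from $\Spec R$ by adding the nonsingular point
$p$ at $t=\infty$. Then
\begin{equation}\label{semigroup}
S(\mc O_C)=\{0\}\cup(e+B)\cup\{2e+1,2e+2,\dots\},
\end{equation}
and the genus of $C$ is $\dim K[t]/R=(e-1)+r+1=3r$.

We claim that the conductor of $R$ in $K[t]$ is $f^3K[t]$. Otherwise it would
contain $f^2y$, where $y=f/(t-\zeta)$ for some root $\zeta$ of $f$. Since
$R\cap f^2K[t]=f^2\ker\varphi$, this would force $\varphi(yP_{e-1})=0$. But
$y$ is monic of degree $e-1$, so $\varphi(yP_{e-1})=1$ by (\ref{orth}). This
proves the claim. The conductor thus has codimension $3e=2\dim K[t]/R$ in
$K[t]$, and this equality characterizes Gorenstein curves (\cite{Se}, Chapter
IV, no.~11).

It remains to find the line bundle. By (\ref{semigroup}) we have
$h^1(\mc O_C((2e-1)p))=1$. By duality, $H^1(\mc O_C(q'+(2e-1)p))=0$ for a
general point $q'$, so $2e\in S(\mc O_C(q'))$. By the Riemann--Roch theorem,
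$S(\mc O_C(q'))$ is obtained from $S(\mc O_C)$ by adding one element, which
must therefore be $2e$. Let $q$ be a nonsingular point different from $p$ and
$q'$. The condition of vanishing at $q$ removes the constants. It keeps all
positive degrees, because we can subtract a constant from any section. Hence
\[
S(\mc O_C(q'-q))=(e+B)\cup\{2e,2e+1,\dots\}=e+w+\widehat A,
\]
and $L=\mc O_C(q'-q+(e+w)p)$ has $S(L)=\widehat A$. We have proved:

\begin{prop}\label{cone}
Every set $A$ occurs on a Gorenstein curve of genus $3(b+w)$.
\end{prop}

If $A$ is normal of density $\alpha$, then (ii) gives
$w=\max(0,\alpha-\beta)n+o(n)$, so $b+w=\max(\alpha,\beta)n+o(n)$. Together
with (\ref{gorlower}), this gives our main result.

\begin{thm}\label{gorenstein}
Let $A$ be normal of density $\alpha$, and let $\mu=\max(\alpha,1-\alpha)$.
Then
\[
(1+\mu-o(1))\,n\leq\gamma_{\Gor}(A)\leq(3\mu+o(1))\,n.
\]
In particular, for $\alpha=1/2$ we have
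\[
\gamma_{\Gor}(A)=\Bigl(\frac32+o(1)\Bigr)n,\qquad
\gamma_{\sm}(A)\geq\Bigl(\frac32-o(1)\Bigr)n.
\]
\end{thm}

For example, the set of quadratic residues modulo a prime $n$ is normal of
density $1/2$, by Weil's estimate for character sums.

Now let $A$ be a uniformly random subset of $\{0,\dots,n-1\}$. By Chebyshev's
inequality, the frequency of each window of length $\ell$ converges to
$2^{-\ell}$ in probability. A diagonal argument then gives families $\mc G_n$
of subsets, of probability tending to $1$, such that every choice of
$A\in\mc G_n$ is normal of density $1/2$. Theorems \ref{integral} and
\ref{gorenstein} therefore imply:

\begin{cor}\label{typical}
For every $\varepsilon>0$, the proportion of subsets
$A\subset\{0,\dots,n-1\}$ with
\[
\Bigl(\frac32-\varepsilon\Bigr)n\leq\gamma(A)\leq\gamma_{\Gor}(A)
\leq\Bigl(\frac32+\varepsilon\Bigr)n
\]
tends to $1$ as $n\to\infty$.
\end{cor}

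Finally we return to Weierstrass semigroups. Let $H$ be a numerical semigroup
of genus $g$, with least positive element $m$ and largest gap $F$, and suppose
that $m<F<2m$. Put $n=F-m+1$ and $A_H=(H-m)\cap[0,n)$. Then $\#A_H=F-g$ and
$g=m-1+b$. If $H=S(\mc O_C)$ and $q\neq p$ is a nonsingular point, then
$\mc O_C(mp-q)$ realizes $A_H$. Suppose in addition that $C$ is Gorenstein and
$A_H$ is normal. Then (\ref{gorlower}) gives $m-1+b\geq n+\#A_H-o(n)$, that is,
\begin{equation}\label{half}
F-g\leq\frac m2+o(m).
\end{equation}
The constant $1/2$ cannot be lowered. Indeed, take $A$ normal of density $1/2$
in the construction above, so that $w$ and $\min A$ are $o(n)$. The semigroup
$H$ in (\ref{semigroup}) then has $F=2e<2m$, $F-g=e/2$ and $m=e+o(e)$. Its set
$A_H$ differs from a translate of $A$ in $o(n)$ places, so it is normal.

If $m$, $F$ and $g$ are fixed and $H$ is chosen uniformly, then $A_H$ is a
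uniformly random set of size $F-g$ that contains $0$ and omits $n-1$.
Chebyshev's inequality applies to the frequencies of its windows as before,
and (\ref{half}) gives:

\begin{cor}\label{weierstrass}
Fix $\varepsilon>0$. Let $m,F,g$ tend to infinity in such a way that $F<2m$,
$F-g\geq(1/2+\varepsilon)m$, and $(F-g)/(F-m)$ converges to a limit in
$(0,1)$. Among the numerical semigroups with these invariants, the proportion
that are Weierstrass semigroups on Gorenstein curves, and in particular on
smooth curves, tends to $0$.
\end{cor}

When $F$ is close to $2m$, the condition $F-g>m/2$ amounts to $F>4g/3$. For
comparison, Buchweitz's criterion requires that for some $i\geq2$ the sums of
$i$ gaps take more than $(2i-1)(g-1)$ values. They take at most $iF$ values,
so that criterion never applies when $F\leq3(g-1)/2$.

\end{document}
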